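\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\newcommand{\pro}{\mathbb{P}_1}
\newcommand{\po}{\mathbb{P}_1(K)}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\GL}{{\rm GL}_2}
\newcommand{\Res}{{\rm Res}}

\title{Rational cycles for quadratic maps via the Bezoutian.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a number field $K$ and a finite set $S$ of its places which includes the archimedean ones. Canci proved that the quadratic maps over $K$ with good reduction outside $S$ and a $K$-rational cycle of length at least $4$ fall into finitely many conjugacy classes. We give a short proof, based on a determinant identity for the Bezoutian of the map. It treats all lengths together, and its only Diophantine input is the unit equation in two unknowns. The same identity shortens the proof of Canci's classification for cycles of length $3$.
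\end{abstract}

\section{Introduction.}
Let $K$ be a number field, $S$ a finite set of places including the archimedean ones, $R_S$ the ring of $S$-integers and $R_S^*$ its unit group. A quadratic map $\Phi\colon\pro\to\pro$ over $K$ is induced by a pair of forms
\begin{equation}\label{lift}
F=(F_1,F_2)=(a_0X^2+a_1XY+a_2Y^2,\ b_0X^2+b_1XY+b_2Y^2)
\end{equation}
with coefficients in $K$ and resultant $\Res(F)\neq0$. We call $F$ a \emph{lift} of $\Phi$. A map has \emph{good reduction} at a prime $\p$ if some lift has coefficients in the local ring $R_\p$ and resultant in $R_\p^*$. It has good reduction outside $S$ if this holds for all $\p\notin S$. A \emph{cycle} of length $n$ is a tuple $(P_0,\ldots,P_{n-1})$ of distinct points of $\po$ with $\Phi(P_i)=P_{i+1}$, the indices being read modulo $n$.

The group $\PGL(R_S)=\GL(R_S)/R_S^*$ acts by conjugation on the maps with good reduction outside $S$. Our main purpose is to give a simple proof of the following theorem of Canci \cite[Theorems 1 and $1'$]{C2}.

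\begin{teo}\label{t1}
The quadratic maps over $K$ which have good reduction outside $S$ and a cycle of length at least $4$ form finitely many $\PGL(R_S)$-conjugacy classes.
\end{teo}

The proof in \cite{C2}, the only one known to us, has three main ingredients. The first is the finiteness theorem for cycles of \cite{C1}, which depends on the unit equation in three unknowns and hence on the Subspace Theorem. The second is a separate divisibility analysis for length $4$. The third is the bound of Morton and Silverman \cite{MS1} for the length. A related later theorem of Silverman \cite{Si} applies in every degree, but it assumes that the marked points stay distinct modulo all primes outside $S$. No such assumption is made in Theorem \ref{t1}.

We use none of these results. The Bezoutian of a quadratic map with good reduction is a unimodular bilinear form, and it takes unit values on pairs of distinct points of a cycle. A $2\times2$ determinant then shows that, for any two such points, $\det(P_i,P_j)^2$ is a difference of two units. Hence only finitely many primes, independent of the map, can divide $\det(P_i,P_j)$. The map is then recovered from three solutions of a unit equation in two unknowns. Unlike the original argument, this one is effective (Remark \ref{eff}).

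We also reprove the other two theorems of \cite{C2}. Let $\Gamma_S\subset\PGL(K)$ be the group of automorphisms with good reduction outside $S$, that is, those induced by a matrix of $\GL(R_\p)$ for each $\p\notin S$. It contains $\PGL(R_S)$ with finite index, and the two groups agree when $R_S$ is a principal ideal domain (P.I.D.).

\begin{teo}\label{t2}
Outside finitely many $\PGL(R_S)$-conjugacy classes, every quadratic map over $K$ with good reduction outside $S$ and a cycle of length $3$ is $\Gamma_S$-conjugate to a map
\[
\Phi_a(z)=\frac{(z-1)(az+1)}{az^2},\qquad a\in R_S^*.
\]
\end{teo}

In \cite{C2} the groups $\PGL(R_S)$ and $\Gamma_S$ are identified. When they differ, the conjugation in Theorem \ref{t2} must in general be taken in $\Gamma_S$ (Remark \ref{groups}).

\begin{teo}\label{t3}
The cycles of length at least $3$ of all quadratic maps over $K$ with good reduction outside $S$ form finitely many $\PGL(R_S)$-orbits.
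\end{teo}

For length $3$ we keep Canci's strategy, which is to reduce the problem to a system of divisibility conditions on two $S$-units. The Bezoutian produces this system in a few lines. We solve it directly from the Subspace Theorem, where \cite{C2} quotes three results of Corvaja and Zannier \cite{CZ}. Theorem \ref{t3} no longer requires the finiteness theorem for binary forms of given discriminant.

\section{Notation and preliminary lemmas.}
We write $\alpha\sim\beta$ if $\alpha/\beta$ is a unit of the ring under consideration, which is $R_S$ unless stated otherwise. Since the class group is finite, $R_S$ becomes a P.I.D. after finitely many primes are added to $S$. We recall the following result (see \cite[Chapters 5 and 7]{BG}).

\medskip
\noindent{\bf $S$-Unit Equation Theorem.} \emph{For fixed $e_1,\ldots,e_k\in K^*$, the equation $e_1u_1+\cdots+e_ku_k=1$ has finitely many solutions in $S$-units $u_1,\ldots,u_k$ for which no non-empty subsum on the left vanishes.}

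\medskip
Only the classical case $k=2$ is needed for Theorem \ref{t1}. The first lemma uses a factorization which goes back to Siegel.

\begin{lemma}\label{square}
There are only finitely many $u\in R_S^*$ such that $1-u\sim\alpha^2$ for some non-zero $\alpha\in R_S$.
\end{lemma}
\begin{proof}
As $R_S^*$ is finitely generated, the square roots of its elements generate a number field $L$. Let $S_L$ be the set of places of $L$ above $S$. Then $1-u=\beta^2$ for an $S_L$-integer $\beta$. Since $(1+\beta)(1-\beta)=u$, the numbers $1\pm\beta$ are $S_L$-units. Their sum is $2$, so there are finitely many possible $\beta$.
\end{proof}

The next lemma lets us work with $\PGL(K)$-conjugacy. It is well known (compare \cite[Lemma 2]{C2}), and we include a proof for completeness.

\begin{lemma}\label{conj}
{\rm(a)} The group $\PGL(R_S)$ has finite index in $\Gamma_S$.

{\rm(b)} Let $\Phi$ be a quadratic map and $A\in\PGL(K)$. If $\Phi$ and $A\Phi A^{-1}$ have good reduction outside $S$, then $A\in\Gamma_S$.
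\end{lemma}
\begin{proof}
(a) To a matrix inducing an element of $\Gamma_S$ attach the fractional ideal generated by its entries. This is multiplicative, because at each $\p\notin S$ the matrix lies in $K^*\GL(R_\p)$. We obtain a homomorphism from $\Gamma_S$ to the class group of $R_S$, with kernel $\PGL(R_S)$.

(b) Fix $\p\notin S$. Conjugation by $\GL(R_\p)$ preserves good reduction at $\p$. By the elementary divisor theorem we may therefore assume that $A={\rm diag}(t,1)$ with $0\ne t\in R_\p$. Take a lift (\ref{lift}) of $\Phi$ over $R_\p$ with unit resultant, so that $a_0$ or $b_0$ is a unit. Then $A\Phi A^{-1}$ has the lift $(tF_1(X,tY),F_2(X,tY))$, with resultant $t^6\Res(F)$. Its coefficients include $ta_0$ and $b_0$, so their least valuation $m$ is at most $v_\p(t)$. The resultant has degree $4$ in the coefficients, so good reduction gives $6v_\p(t)=4m\leq4v_\p(t)$. Thus $t$ is a unit.
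\end{proof}

From now on a non-zero vector of $K^2$ and the point it defines are denoted by the same letter. For $P=(X,Y)$ and $Q=(X',Y')$ put $[P,Q]=XY'-X'Y$. Any three vectors satisfy
\begin{equation}\label{cramer}
[P_1,P_2]P_0+[P_2,P_0]P_1+[P_0,P_1]P_2=0.
\end{equation}
Given a cycle of length at least $3$ for $\Phi$, let $z\in\PGL(K)$ be the coordinate which sends $P_0,P_1,P_2$ to $0,\infty,1$. Using (\ref{cramer}) for the second formula, we have
\begin{equation}\label{cross}
z(W)=\frac{[W,P_0][P_2,P_1]}{[W,P_1][P_2,P_0]},\qquad
1-z(W)=\frac{[W,P_2][P_1,P_0]}{[W,P_1][P_2,P_0]}.
\end{equation}
As in \cite{C2}, we study the conjugate $\Psi=z\circ\Phi\circ z^{-1}$. We call it the \emph{normal form} of $\Phi$ for the given cycle.

For a lift (\ref{lift}) put $d_{ij}=a_ib_j-a_jb_i$. The \emph{Bezoutian} of $F$ is the symmetric bilinear form
\[
B(P,Q)=d_{01}XX'+d_{02}(XY'+X'Y)+d_{12}YY'.
\]
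Direct expansion gives
\begin{equation}\label{bez}
[F(P),F(Q)]=[P,Q]\,B(P,Q).
\end{equation}
The matrix $M$ of $B$ has determinant $d_{01}d_{12}-d_{02}^2=-\Res(F)$. Viewing vectors as columns and taking the determinant of $(P\ Q)^{t}M\,(P'\ Q')$, we obtain
\begin{equation}\label{gram}
B(P,P')B(Q,Q')-B(P,Q')B(Q,P')=-\Res(F)\,[P,Q]\,[P',Q'].
\end{equation}

Let $\OO$ be either a local ring $R_\p$ or a ring $R_S$ which is a P.I.D. Let $\Phi$ be a quadratic map with good reduction at the primes of $\OO$, and let $(P_0,\ldots,P_{n-1})$ be a cycle. \emph{Working over $\OO$} will mean that we choose a lift $F$ with coprime coefficients in $\OO$, so that $\Res(F)\in\OO^*$, and that we choose the vectors $P_i\in\OO^2$ primitive, i.e.\ with coprime coordinates.

\begin{lemma}\label{units}
Working over $\OO$, we have $F(P_i)=c_iP_{i+1}$ with $c_i\in\OO^*$. For $i\neq j$,
\[
B(P_i,P_j)\in\OO^*\qquad\text{and}\qquad[P_{i+1},P_{j+1}]\sim[P_i,P_j].
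\]
\end{lemma}
\begin{proof}
The forms $F_1,F_2$ have no common zero modulo any prime of $\OO$. So $F(P_i)$ is primitive, and hence a unit multiple of $P_{i+1}$. By (\ref{bez}),
\begin{equation}\label{shift}
c_ic_j[P_{i+1},P_{j+1}]=[P_i,P_j]\,B(P_i,P_j).
\end{equation}
Multiplying these equations around the cycle gives
\[
\prod_{k=0}^{n-1}B(P_{i+k},P_{j+k})=(c_0\cdots c_{n-1})^2.
\]
Every factor on the left lies in $\OO$, so every factor is a unit. The last assertion now follows from (\ref{shift}).
\end{proof}

The content of Lemma \ref{units} is not new. The telescoping product is familiar for polynomials \cite{Be}, and the relation $[P_{i+1},P_{j+1}]\sim[P_i,P_j]$ is \cite[Proposition 6.1]{MS2}. The assertion on $B$ is essentially a case of Troncoso's theorem \cite{Tr} on the integrality of strictly preperiodic points with respect to periodic ones, which he combines with the unit equation as in Step 2 below. What we add is the use of (\ref{gram}).

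\section{Proof of Theorem \ref{t1}.}
By Lemma \ref{conj}, the maps with good reduction outside $S$ in one $\PGL(K)$-class form finitely many $\PGL(R_S)$-classes. So it suffices to show that there are finitely many $\PGL(K)$-classes. For this we may enlarge $S$ and assume that $R_S$ is a P.I.D.

Let $T$ consist of $S$ and the primes dividing $1-u$ for one of the finitely many units $u$ of Lemma \ref{square}. Put
\[
E=\{w\in K\mid w\text{ and }1-w\text{ are $T$-units}\}.
\]
The sets $T$ and $E$ are finite and depend only on $K$ and $S$. Let $\Phi$ be a quadratic map with good reduction outside $S$ and a cycle $(P_0,\ldots,P_{n-1})$, where $n\geq4$. We work over $R_S$.

\medskip
\noindent\emph{Step 1: $[P_i,P_j]$ is a $T$-unit for all $i\neq j$.}
Take $k=2$ if $j\equiv i\pm1\pmod n$, and $k=1$ otherwise. Since $n\geq4$, the pairs $\{i,j\}$ and $\{i+k,j+k\}$ are disjoint modulo $n$. By (\ref{gram}) and Lemma \ref{units},
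\[
B(P_i,P_{i+k})B(P_j,P_{j+k})-B(P_i,P_{j+k})B(P_j,P_{i+k})\sim[P_i,P_j]^2,
\]
and the four values of $B$ are $S$-units. Dividing by the first product, we find $1-u\sim[P_i,P_j]^2$ with $u\in R_S^*$. The claim follows from the definition of $T$.

\medskip
\noindent\emph{Step 2: three elements of $E$ determine the normal form.}
Define $Q\in R_S^2$ by the identity of linear forms $B(W,P_{n-1})=[W,Q]$. By Lemma \ref{units}, $[P_i,Q]$ is an $S$-unit for $i=0,1,2$. Together with Step 1 and (\ref{cross}), this shows that
\[
\lambda=z(P_{n-1}),\qquad\mu=z(Q),\qquad\nu=z(P_3)
\]
belong to $E$. By (\ref{bez}) we have $c_{n-1}[F(W),P_0]=[W,P_{n-1}][W,Q]$. Hence the zeros of the normal form $\Psi$, counted with multiplicity, are $\lambda$ and $\mu$. The conditions $\Psi(0)=\infty$, $\Psi(\infty)=1$ and $\Psi(1)=\nu$ now force
\begin{equation}\label{list}
\Psi(z)=\frac{(z-\lambda)(z-\mu)}{z\bigl(z-1+(1-\lambda)(1-\mu)/\nu\bigr)}.
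\end{equation}
Thus, for all $n\geq4$ together, there are at most $|E|^3$ classes under $\PGL(K)$.\qed

\begin{oss}\label{eff}
The numbers $z(P_3),\ldots,z(P_{n-1})$ all lie in $E$, so $n\leq|E|+3$. Moreover, unit equations in two unknowns can be solved effectively \cite{Gy}. One can therefore compute $T$, $E$ and the finite list (\ref{list}), which contains a $\PGL(K)$-conjugate of every map in Theorem \ref{t1}.
\end{oss}

\section{Periodic points of exact period 3.}
Theorem \ref{t2} and the remaining case of Theorem \ref{t3} will follow from the next statement. We treat its Diophantine part first.

\begin{prop}\label{three}
There is a finite set $\mathcal{B}$ of maps, depending only on $K$ and $S$, with the following property. Let $\Phi$ be a quadratic map over $K$ with good reduction outside $S$ and a cycle of length $3$. After a cyclic renumbering of the cycle, the normal form of $\Phi$ either lies in $\mathcal{B}$ or equals $\Phi_a$ for some $a\in R_S^*$.
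\end{prop}

\subsection{A Diophantine lemma.}
We normalize the absolute values $|\cdot|_v$ of $K$ so that the product formula holds. The height of a non-zero vector $\xi\in K^k$ is $H(\xi)=\prod_v\max_i|\xi_i|_v$. We use the theorem of Schmidt and Schlickewei in its form for integral vectors (see \cite[Section 7.2]{BG}).

\medskip
\noindent{\bf Subspace Theorem.} \emph{Let $k\geq2$ and $\delta>0$. For each $v\in S$ let $L_{v,1},\ldots,L_{v,k}$ be independent linear forms over $K$ in $k$ variables. Then the non-zero $\xi\in R_S^k$ with
\[
\Pi(\xi):=\prod_{v\in S}\prod_{i=1}^k|L_{v,i}(\xi)|_v<H(\xi)^{-\delta}
\]
lie in finitely many proper subspaces of $K^k$.}

\medskip
The following lemma is a variant of \cite[Lemma 8]{C2}. Step 1 of its proof specializes arguments of Evertse \cite{Ev} and of Bugeaud, Corvaja and Zannier \cite{BCZ,CZ}, with the linear forms chosen in the manner of Levin \cite{Le}. Step 2 is the standard proof of Lang's theorem on curves in a torus.

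\begin{lemma}\label{dioph}
There are only finitely many pairs $(x,y)$ of $S$-units such that $(1+x)(1+y)(x+y)\neq0$ and, for some non-zero $\alpha\in R_S$,
\begin{equation}\label{system}
1+x+y\sim\alpha^2,\qquad x^3\equiv y^3\equiv1\pmod\alpha.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the pairs lie on a curve.}
Put $h=H(1,x,y)$ and $N=\prod_{v\in S}|\alpha|_v$. Only finitely many pairs have bounded height, so we may assume that $h$ is large. The linear forms below depend on $(x,y)$, but they range over finitely many systems, and we apply the Subspace Theorem to each system.

First take $\xi=(1,x,y)$. At $v\in S$ use the three coordinate forms, with one that is largest at $\xi$ replaced by the sum of all three. The product formula gives $\Pi(\xi)=N^2/h$. Taking $\delta=1/2$, we see that the pairs with $N<h^{1/4}$ lie on finitely many lines.

Now suppose that $N\geq h^{1/4}$. The $625$ numbers $m_{ij}=x^{3i}y^{3j}$, $0\leq i,j\leq24$, are $S$-units congruent to $1$ modulo $\alpha$. Hence
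\[
\xi=\bigl((m_{ij}-1)/\alpha\bigr)_{(i,j)\neq(0,0)}\in R_S^{624}.
\]
This vector is non-zero since $h>1$, and $H(\xi)=H(\alpha\xi)\ll h^{144}$. For $v\in S$ choose $(i_v,j_v)$ so that $m_v=m_{i_vj_v}$ is $v$-adically smallest among the $m_{ij}$. Then
\[
\prod_{v\in S}|m_v|_v=\prod_{v\in S}\bigl(\min\{1,|x|_v\}\min\{1,|y|_v\}\bigr)^{72}\geq h^{-144}.
\]
At $v$ use the $624$ independent forms $X_{ij}-X_{i_vj_v}$ with $(i,j)\neq(i_v,j_v)$, where $X_{00}$ stands for $0$. Their values at $\xi$ are $(m_{ij}-m_v)/\alpha$, and $|m_{ij}-m_v|_v\ll|m_{ij}|_v$. As $\prod_{v\in S}|m_{ij}|_v=1$ for all $i,j$, we get
\[
\Pi(\xi)\ll N^{-624}\prod_{v\in S}|m_v|_v^{-1}\leq h^{-156+144}=h^{-12}.
\]
For large $h$ it follows that $\Pi(\xi)<H(\xi)^{-1/24}$. So $(x,y)$ satisfies one of finitely many non-trivial equations $\sum_{(i,j)\ne(0,0)}e_{ij}(x^{3i}y^{3j}-1)=0$. Altogether, some non-zero polynomial $G\in K[X,Y]$ vanishes at all our pairs.

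\medskip
\noindent\emph{Step 2: reduction to one variable.}
Assume that there are infinitely many pairs. For each of them choose a minimal vanishing subsum of the terms of $G(x,y)$, and divide it by one of its terms. By the $S$-Unit Equation Theorem, the quotient of two distinct monomials of $G$ takes at $(x,y)$ a value in a fixed finite set. Hence some $x^py^q$ with $(p,q)\neq(0,0)$ is constant on infinitely many pairs. Passing to an infinite subset, we may assume that $p$ and $q$ are coprime. Fix one of these pairs $(x_0,y_0)$ and put $(r,s)=(q,-p)$. Then all of them have the form
\[
(x,y)=(x_0t^r,y_0t^s),\qquad t\in R_S^*.
\]
Explicitly, $t=(x/x_0)^k(y/y_0)^l$, where $kr+ls=1$.

\medskip
\noindent\emph{Step 3: there are finitely many $t$.}
Let $g(\tau)=1+x_0\tau^r+y_0\tau^s$. The exponents $0,r,s$ are not all equal, and no two of $1,x_0,y_0$ have sum zero. So this Laurent polynomial has at least two terms, and therefore a root $\theta\neq0$. Put $x_\theta=x_0\theta^r$ and $y_\theta=y_0\theta^s$. The numbers
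\begin{equation}\label{threenum}
g'(\theta),\qquad x_\theta^3-1,\qquad y_\theta^3-1
\end{equation}
are not all zero. Indeed, if the last two vanish, then $1+x_\theta+y_\theta=0$ makes $x_\theta,y_\theta$ the two primitive cube roots of unity, and then $\theta g'(\theta)=rx_\theta+sy_\theta\neq0$.

Enlarge $K$ and $S$ so that $R_S$ is a P.I.D. in which $\theta$ and one of the numbers (\ref{threenum}) are units. Write $g(\tau)=(\tau-\theta)g_1(\tau)$ with $g_1\in R_S[\tau,\tau^{-1}]$, so that
\[
(t-\theta)\,g_1(t)\sim\alpha^2.
\]
A prime dividing both factors on the left would divide $g_1(\theta)=g'(\theta)$. It would also divide $\alpha$, and so by (\ref{system}) it would divide $x_\theta^3-1$ and $y_\theta^3-1$. This is impossible, so the two factors are coprime. Hence $1-t/\theta$ is a unit times a non-zero square. By Lemma \ref{square} there are finitely many such $t$, a contradiction.
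\end{proof}

\subsection{Proof of Proposition \ref{three}.}
Fix a finite set $S'\supset S$, independent of $\Phi$, such that $R_{S'}$ is a P.I.D. We work over $\OO$, which is either $R_{S'}$ or $R_\p$ with $\p\notin S$. By Lemma \ref{units} the three coefficients in (\ref{cramer}) differ by unit factors. Rescaling the $P_i$ by units, we may thus assume that
\[
P_0+P_1+P_2=0,\qquad\text{and so}\qquad[P_0,P_1]=[P_1,P_2]=[P_2,P_0]=:\alpha.
\]
Then (\ref{shift}) gives $B(P_i,P_j)=c_ic_j$ for $i\neq j$. Put $x=c_1/c_0$ and $y=c_2/c_0$.

The point with coordinate $z$ is $zP_1+P_0$. Since $F$ is quadratic and $F(P_1+P_0)=F(P_2)$, we have
\begin{align*}
F(zP_1+P_0)&=z(z-1)F(P_1)+(1-z)F(P_0)+zF(P_2)\\
&=-(z-1)(c_1z+c_0)P_1-z(c_1z-c_1-c_2)P_0.
\end{align*}
The normal form is therefore
\begin{equation}\label{nf3}
\Psi(z)=\frac{(z-1)(xz+1)}{z(xz-x-y)}.
\end{equation}
The zeros and poles of $\Psi$ determine $x$ and $y$, so these numbers do not depend on $\OO$. Taking $\OO=R_\p$ for each $\p\notin S$, we see that $x,y\in R_S^*$.

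Now take $\OO=R_{S'}$. We show that (\ref{system}) holds in this ring. From $P_0+P_1+P_2=0$ we get $B(P_0,P_0)=-c_0(c_1+c_2)$ and $B(P_1,P_1)=-c_1(c_0+c_2)$. Hence (\ref{gram}) yields
\[
-\Res(F)\,\alpha^2=B(P_0,P_0)B(P_1,P_1)-B(P_0,P_1)^2=c_0c_1c_2(c_0+c_1+c_2),
\]
so that $1+x+y\sim\alpha^2$.

Next we compute modulo $\alpha$. The $P_i$ are primitive and $[P_0,P_i]\equiv0$, so $P_i\equiv t_iP_0$ for some $t_i\in\OO$. Then $B(P_1,P_2)\equiv t_1B(P_0,P_2)$ gives $t_1\equiv x$, and in the same way $t_2\equiv y$. Applying $F$ to $P_1\equiv xP_0$ and $P_2\equiv yP_0$ and dividing by $c_0$, we obtain
\[
xP_2\equiv x^2P_1,\qquad yP_0\equiv y^2P_1.
\]
These say that $y\equiv x^2$ and $xy\equiv1$. Hence $x^3\equiv y^3\equiv1$.

By Lemma \ref{dioph} for $S'$, either $(x,y)$ lies in a fixed finite set or two of $c_0,c_1,c_2$ have sum zero. In the first case the map (\ref{nf3}) lies in a fixed finite set $\mathcal{B}$. In the second we renumber the cycle, which permutes the $c_i$ cyclically, so that $c_1+c_2=0$. Then $x+y=0$, and (\ref{nf3}) is $\Phi_x$ with $x\in R_S^*$.\qed

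\section{Proofs of Theorems \ref{t2} and \ref{t3}.}
The lift $((X-Y)(aX+Y),aX^2)$ of $\Phi_a$ has resultant $a^2$. So $\Phi_a$ has good reduction outside $S$ for every $a\in R_S^*$.

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Proposition \ref{three}. By Lemma \ref{conj}, the maps with normal form in $\mathcal{B}$ make up finitely many $\PGL(R_S)$-classes. For every other map we have $z\circ\Phi\circ z^{-1}=\Phi_a$ with $a\in R_S^*$, and $z\in\Gamma_S$ by Lemma \ref{conj}(b).
\end{proof}

\begin{oss}\label{groups}
The critical points of $\Phi_a$ are $0$, which has period $3$, and $2/(1-a)$. The second is fixed by $\Phi_a^3$ for only finitely many $a$, because this algebraic condition fails for $a=3$, where $-1\mapsto4/3\mapsto5/16\mapsto-341/75$. For all other $a$, an automorphism which conjugates $\Phi_a$ to some $\Phi_b$ must fix $0$, hence also $\infty$ and $1$, and so is the identity.

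Suppose that $R_S^*$ is infinite. Then the maps $\Phi_a$ represent infinitely many classes. If moreover $A\in\Gamma_S\setminus\PGL(R_S)$, then the maps $A\Phi_aA^{-1}$ give infinitely many $\PGL(R_S)$-classes which contain no $\Phi_b$. This is why $\Gamma_S$ appears in Theorem \ref{t2}.
\end{oss}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{conj}(a) it suffices to count $\Gamma_S$-orbits. Suppose that cycles of $\Phi$ and $\Phi'$, with coordinates $z$ and $z'$, have the same normal form. Then $z'^{-1}\circ z$ conjugates $\Phi$ to $\Phi'$ and carries the first cycle to the second. It lies in $\Gamma_S$ by Lemma \ref{conj}(b). Thus each normal form accounts for at most one orbit.

By (\ref{list}) this settles the cycles of length at least $4$. It also settles the cycles of length $3$ with normal form in $\mathcal{B}$. Up to cyclic renumbering, every remaining cycle has normal form $\Phi_a$ with $a\in R_S^*$. Then $z\in\Gamma_S$, so the cycle lies in the orbit of $(0,\infty,1)$.
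\end{proof}

\end{document}
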